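\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Rp}{\mathbb{R}_+}

\begin{document}

\title{A short existence proof for second-order monotone differential inclusions on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a maximal monotone operator in a real Hilbert space, with $0$ in its range, and let $p,q\in L^\infty(0,\infty)$ satisfy $\operatorname{ess\,inf}p>0$ and $q^+\in L^1(0,\infty)$. In 2014 G.~Moro\c{s}anu proved existence, uniqueness and regularity for the problem $pu''+qu'\in Au+f$, $u(0)=x\in\overline{D(A)}$, under a weighted boundedness condition on $u$. We give a short proof of his theorems on strong and weak solutions, with all their conclusions. One convexity inequality for the distance between two solutions yields the a priori bound, the convergence of the approximations and uniqueness. The problem on a bounded interval is solved by one integration by parts, with the selection of $Au$ taken as the unknown. Only elementary facts about maximal monotone operators are assumed.

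\medskip\noindent\textbf{Keywords.} Maximal monotone operator, strong solution, weak solution, comparison inequality, Green operator

\medskip\noindent\textbf{MSC.} 34G25, 34G20, 47J35
\end{abstract}

\section{Introduction}

Throughout, $H$ is a real Hilbert space with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $\Rp=[0,\infty)$. We study the inclusion
\begin{equation}\tag{$E$}\label{E}
p(t)u''(t)+q(t)u'(t)\in Au(t)+f(t)\quad\text{for a.a. }t>0,
\end{equation}
together with
\begin{equation}\tag{$B$}\label{B}
u(0)=x\in\overline{D(A)}.
\end{equation}
Writing $q^\pm=\max\{\pm q,0\}$, our standing hypotheses are:

\smallskip\noindent $(H1)$\quad $A$ is maximal monotone in $H$, possibly set-valued, and $0\in A0$;

\smallskip\noindent $(H2)$\quad $p,q\in L^\infty(\Rp)$, $p_0:=\operatorname{ess\,inf}p>0$, and $q^+\in L^1(\Rp)$.

\smallskip\noindent A translation of $u$ reduces the case $0\in R(A)$ to $(H1)$. The condition at infinity is
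\begin{equation}\tag{$C$}\label{C}
\sup_{t\ge0}a_-(t)\|u(t)\|^2<\infty,\qquad\text{where}\quad a_-(t)=\exp\Big(-\int_0^t\frac{q^-}{p}\,d\tau\Big).
\end{equation}

The theory began with the work of Barbu \cite{Ba} and Brezis \cite{Br1} on bounded solutions of $u''\in Au$. Smooth variable coefficients were treated by V\'eron \cite{V}, forcing terms by Bruck \cite{Bk}, and accretive operators in Banach spaces by Poffald and Reich \cite{PR}. Khatibzadeh and Moro\c{s}anu \cite{KM} solved $u''\in Au+f$ when $tf\in L^1(\Rp;H)$, and Moro\c{s}anu \cite{M} then settled \eqref{E}, \eqref{B}, \eqref{C} under $(H1)$ and $(H2)$. Later work includes \cite{M2}, which makes different assumptions on $q/p$, and \cite{HHL}, which concerns a homogeneous equation of Bessel type. An account of the subject is given in \cite[Chapter 5]{DK}. We know of no proof of the full result of \cite{M} other than the original one.

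Our purpose is to replace that proof with a simpler one. The argument in \cite{M} uses a three-parameter family of approximations, indexed by the Yosida parameter, the length of the interval and the starting value. Each of the three limits has its own Cauchy estimate, $u'(0)$ is bounded twice by a bootstrap, and uniqueness needs a further argument. Two observations shorten this.

First, we compare two solutions through $\|u-v\|$ rather than $\|u-v\|^2$. After a change of the time variable this distance is convex, up to an explicit forcing term. The resulting inequality (Lemma \ref{comparison}) gives \eqref{C}, convergence, uniqueness and continuous dependence. It also reduces the additional regularity for $x\in D(A)$ to the case of a bounded interval.

Second, on a bounded interval we solve for the selection $\xi\in Au$ rather than for $u$. Existence then amounts to a bound on one Yosida approximation. A multiplier that vanishes at both endpoints gives this bound directly, with no estimate of $u$, $u'$ or $u'(0)$ (Lemma \ref{twopoint}). After that, a single sequence of approximations suffices.

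Several ingredients are borrowed. The approximation by problems on $[0,n]$ comes from \cite{KM,M}, and the divergence form of \eqref{E} from \cite{AP}. The computation giving \eqref{est1} is that of \cite{M}. So is the cubic cut-off giving \eqref{est2}, which is attributed there to Bruck. The inequality $((A_\lambda u)',u')\ge0$ and convexity arguments for the distance between solutions are classical in this subject; see \cite{Ba,Br1,PR}. We smooth the norm as in Kato's inequality \cite{K}. The change of time is the usual one for Sturm--Liouville operators, and was applied to Bessel-type inclusions in \cite{HHL}. Finally, Lemma \ref{twopoint} uses the Brezis--Crandall--Pazy solvability criterion \cite{BCP} in a dual form (compare \cite{AT}).

\section{Auxiliary results}

We use the following textbook facts \cite[Chapter II]{Br2}, in which $N$ is a maximal monotone operator in a real Hilbert space.

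\begin{itemize}
\item[(M1)] $N^{-1}$ is maximal monotone, and so is $N+G$ for every bounded linear monotone operator $G$. The graph of $N$ is demiclosed: if $\zeta_n\in Nz_n$, $z_n\to z$ strongly and $\zeta_n\to\zeta$ weakly, then $\zeta\in Nz$.
\item[(M2)] For $\lambda>0$ and each $z$, there is exactly one $\zeta=:N_\lambda z$ with $\zeta\in N(z-\lambda\zeta)$. The Yosida approximation $N_\lambda$ is monotone and Lipschitz. As $\lambda\to0^+$, $N_\lambda z$ converges strongly to an element of $Nz$ if $z\in D(N)$, and $\|N_\lambda z\|\to\infty$ otherwise.
\item[(M3)] If $\mu$ is a finite measure, the realization $\bar A$ of $A$ in $L^2(\mu;H)$, defined by $\xi\in\bar Au$ when $\xi(t)\in Au(t)$ $\mu$-a.e., is maximal monotone.
\end{itemize}

Put
\[
a(t)=\exp\Big(\int_0^t\frac qp\,d\tau\Big),\qquad b=\frac ap,\qquad s(t)=\int_0^t\frac{d\tau}{a(\tau)},
\]
\[
Lv=pv''+qv'=\frac1b\,(av')'.
\]
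The function $a_-$ is nonincreasing and at most $1$. With $Q=\int_0^\infty q^+/p\,dt$ and $c=e^Q/p_0$, we have
\begin{equation}\label{weights}
a_-\le a\le e^Qa_-,\qquad b\le c\,a_-.
\end{equation}
Since $1/(as^2)=-(1/s)'$ is integrable on $[1,\infty)$, it follows from \eqref{weights} that
\begin{equation}\label{eps}
\liminf_{T\to\infty}\varepsilon(T)=0,\qquad\text{where}\quad \varepsilon(T):=\frac1{s(T)\sqrt{a_-(T)}}.
\end{equation}
Let $Y$ be the space of strongly measurable $f\colon\Rp\to H$ with
\[
\|f\|_Y:=\int_0^\infty t\sqrt{a_-(t)}\,\|f(t)\|\,dt<\infty,
\]
and let $Y_0=Y\cap L^2_{loc}([0,\infty);H)$.

\begin{lemma}\label{comparison}
Let $T>0$ and $f,g\in Y_0$. Suppose that $u,v\in C([0,T];H)\cap W^{2,2}_{loc}((0,T);H)$ satisfy $Lu\in Au+f$ and $Lv\in Av+g$ a.e.\ in $(0,T)$. Then $w=u-v$ satisfies
\begin{equation}\label{comp}
\|w(t)\|\le\|w(0)\|+\frac{s(t)}{s(T)}\|w(T)\|+\frac{c\,\|f-g\|_Y}{\sqrt{a_-(t)}},\qquad 0\le t\le T.
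\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$ let $r=(\|w\|^2+\eta^2)^{1/2}$. Then $rr'=(w',w)$, so $|r'|\le\|w'\|$. Differentiating again and using the monotonicity of $A$, we get
\[
r\,Lr=(Lw,w)+p\big(\|w'\|^2-|r'|^2\big)\ge(f-g,w)\ge-r\|f-g\|.
\]
The function
\[
k(t)=\int_0^Ts(\min\{t,\tau\})\,b(\tau)\|f(\tau)-g(\tau)\|\,d\tau
\]
is nonnegative, vanishes at $0$, and satisfies $a(t)k'(t)=\int_t^Tb\|f-g\|\,d\tau$. Thus $Lk=-\|f-g\|$ and $L(r-k)\ge0$. This means that $a(r-k)'$, the derivative of $r-k$ with respect to $s$, is nondecreasing. So $r-k$ is a convex function of $s$ and lies below its chord, which gives
\[
r(t)\le r(0)+\frac{s(t)}{s(T)}\,r(T)+k(t).
\]
For $\sigma=\min\{t,\tau\}$ we have $s(\sigma)\le\sigma/a_-(\sigma)\le\tau/\sqrt{a_-(t)a_-(\tau)}$. By \eqref{weights}, therefore, $k(t)\le c\|f-g\|_Y/\sqrt{a_-(t)}$. Now let $\eta\to0$.
\end{proof}

\begin{lemma}\label{twopoint}
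Let $T>0$, $f\in L^2(0,T;H)$ and $x,y\in D(A)$. There is $u\in W^{2,2}(0,T;H)$ such that
\[
\xi:=Lu-f\in Au\ \text{ a.e.\ in }(0,T),\qquad u(0)=x,\quad u(T)=y,
\]
and such that, for every Lipschitz function $\phi\ge0$ with $\phi(0)=\phi(T)=0$,
\begin{equation}\label{sign}
\int_0^T\big(\xi,(\phi u')'\big)\,dt\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=L^2(0,T;H;b\,dt)$; its norm is equivalent to the unweighted one. For $g\in X$, the equation $Lv=g$ with prescribed $v(0)$ and $v(T)$ is solved by
\[
v(t)=v(0)+s(t)z+\int_0^t\big(s(t)-s(\tau)\big)b(\tau)g(\tau)\,d\tau,
\]
where $z\in H$ is determined by $v(T)$. Let $h$ solve $Lh=f$ with $h(0)=x$, $h(T)=y$, and let $Gg$ solve $Lv=-g$ with zero boundary values. The linear operator $G\colon X\to W^{2,2}(0,T;H)$ is bounded, and $(g,Gg)_X=\int_0^Ta\|(Gg)'\|^2dt\ge0$. By (M1) and (M3), the operator
\[
N=(\bar A^{-1}+G)^{-1}
\]
is maximal monotone in $X$. By definition, $\xi\in N\psi$ if and only if $\xi\in\bar A(\psi-G\xi)$. Hence any $\xi\in Nh$ gives a solution $u=h-G\xi$ of the boundary value problem, and we have to show that $h\in D(N)$.

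Put $\xi_\lambda=N_\lambda h$ and $u_\lambda=h-G\xi_\lambda$. Then $Lu_\lambda=\xi_\lambda+f$ and $\xi_\lambda\in\bar A(u_\lambda-\lambda\xi_\lambda)$; that is, $\xi_\lambda(t)=A_\lambda u_\lambda(t)$. Since $A_\lambda$ is Lipschitz and monotone, $\xi_\lambda$ is Lipschitz on $[0,T]$ and
\begin{equation}\label{mono}
(\xi_\lambda',u_\lambda')\ge0\quad\text{a.e.}
\end{equation}
The function
\[
\ell_\lambda(t)=A_\lambda x+\frac{s(t)}{s(T)}\,(A_\lambda y-A_\lambda x)
\]
agrees with $\xi_\lambda$ at $0$ and at $T$, and $a\ell_\lambda'$ is constant. Integration by parts and \eqref{mono} give
\[
(\xi_\lambda+f,\xi_\lambda-\ell_\lambda)_X=-\int_0^Ta\,(u_\lambda',\xi_\lambda'-\ell_\lambda')\,dt\le\frac{(y-x,A_\lambda y-A_\lambda x)}{s(T)}.
\]
As $\lambda\to0^+$, the vectors $A_\lambda x$ and $A_\lambda y$ stay bounded because $x,y\in D(A)$. Hence $\xi_\lambda$ stays bounded in $X$. By (M2), $h\in D(N)$ and $\xi_\lambda$ converges strongly in $X$ to some $\xi\in Nh$. Consequently $u_\lambda\to u=h-G\xi$ strongly in $W^{2,2}(0,T;H)$, and \eqref{sign} is the limit of
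\[
\int_0^T\big(\xi_\lambda,(\phi u_\lambda')'\big)\,dt=-\int_0^T\phi\,(\xi_\lambda',u_\lambda')\,dt\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{estimates}
Let $x\in D(A)$, $f\in Y_0$ and $K\ge\|x\|+c\|f\|_Y$. The solution given by Lemma \ref{twopoint} with $y=0$ satisfies
\begin{align}
\sqrt{a_-(t)}\,\|u(t)\|&\le K\qquad(0\le t\le T),\label{est0}\\
\int_0^Tta\|u'\|^2dt&\le(2+Qe^Q)K^2,\label{est1}\\
\|t^{3/2}u''\|_{L^2(0,R;H)}&\le C_R\big(K+\|f\|_{L^2(0,2R;H)}\big)\qquad(0<2R\le T).\label{est2}
\end{align}
Here and below, $C_R$ denotes constants that depend only on $R$, $p$ and $q$.
\end{lemma}

\begin{proof}
Inequality \eqref{est0} follows from \eqref{comp} with $v=0$ and $g=0$.

Let $\rho=\frac12\|u\|^2$. Then $\rho(T)=\rho'(T)=0$. Since $(\xi,u)\ge0$, we also have $a\|u'\|^2\le(a\rho')'+b\|f\|\,\|u\|$. Multiply this by $t$ and integrate by parts twice to obtain
\[
\int_0^Tta\|u'\|^2dt\le\rho(0)+\int_0^T\frac qp\,a\rho\,dt+\int_0^Ttb\|f\|\,\|u\|\,dt.
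\]
By \eqref{weights} and \eqref{est0}, the three terms on the right are at most $K^2/2$, $Qe^QK^2/2$ and $K^2$. This proves \eqref{est1}.

Finally, take $\phi=\theta^3$ in \eqref{sign}, where $\theta(t)=(\min\{t,2R-t\})^+$, and substitute $pu''=\xi+f-qu'$. As $|\theta'|\le1$ and $\theta\le\min\{t,R\}$, we get
\begin{align*}
\int_0^{2R}\frac{\theta^3}p\|\xi\|^2dt&\le\int_0^{2R}\|\xi\|\Big(3\theta^2\|u'\|+\frac{\theta^3}p\|f-qu'\|\Big)dt\\
&\le C_R\int_0^{2R}\theta^{3/2}\|\xi\|\,\big(t^{1/2}\|u'\|+\|f\|\big)\,dt.
\end{align*}
The weight $a$ has a positive minimum on $[0,2R]$. So the Cauchy--Schwarz inequality and \eqref{est1} bound the $L^2$ norm of $\theta^{3/2}\xi$ by $C_R(K+\|f\|_{L^2(0,2R;H)})$. The same type of bound holds for $\theta^{3/2}u''=\theta^{3/2}(\xi+f-qu')/p$. Since $\theta(t)=t$ on $[0,R]$, this is \eqref{est2}.
\end{proof}

\section{Main results}

The notions of solution are those of \cite{M}.

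\begin{definition}
For $f\in L^2_{loc}([0,\infty);H)$, a {\bf strong solution} of \eqref{E} is a function $u\in C([0,\infty);H)\cap W^{2,2}_{loc}((0,\infty);H)$ for which the inclusion holds almost everywhere.
\end{definition}

\begin{definition}
For $f\in Y$, a {\bf weak solution} of \eqref{E} is a limit, uniform on compact subsets of $[0,\infty)$, of strong solutions whose forcing terms $f_n\in Y_0$ converge to $f$ in $Y$.
\end{definition}

\begin{theorem}[Moro\c{s}anu \cite{M}]\label{strong}
Under $(H1)$ and $(H2)$, let $x\in\overline{D(A)}$ and $f\in Y\cap L^2_{loc}([0,\infty);H)$. Then \eqref{E}, \eqref{B}, \eqref{C} has exactly one strong solution $u$, and
\[
\sqrt{ta_-}\,u'\in L^2(\Rp;H),\qquad t^{3/2}u''\in L^2_{loc}([0,\infty);H).
\]
When $x\in D(A)$, this solution belongs to $W^{2,2}_{loc}([0,\infty);H)$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $u,v$ be strong solutions satisfying \eqref{C}, with forcing terms $f,g\in Y_0$. Then $\|u(T)-v(T)\|/s(T)=O(\varepsilon(T))$. In \eqref{comp}, let $T\to\infty$ along a sequence on which $\varepsilon(T)\to0$; such a sequence exists by \eqref{eps}. We obtain
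\begin{equation}\label{stab}
\|u(t)-v(t)\|\le\|u(0)-v(0)\|+\frac{c\,\|f-g\|_Y}{\sqrt{a_-(t)}},\qquad t\ge0,
\end{equation}
which contains uniqueness.

\emph{Existence.} Choose $x_n\in D(A)$ with $x_n\to x$ and $\|x_n\|\le\|x\|+1$. Let $u_n$ be the solution on $[0,n]$ given by Lemma \ref{twopoint}, with $u_n(0)=x_n$ and $u_n(n)=0$. Lemma \ref{estimates} applies to every $u_n$ with
\begin{equation}\label{K}
K=1+\|x\|+c\|f\|_Y.
\end{equation}
For $m,n\ge T\ge R>0$, inequalities \eqref{comp} and \eqref{est0} give
\[
\max_{0\le t\le R}\|u_n(t)-u_m(t)\|\le\|x_n-x_m\|+2Ks(R)\,\varepsilon(T).
\]
By \eqref{eps}, $T$ can be chosen to make the last term arbitrarily small. Hence $(u_n)$ converges uniformly on compact intervals to a continuous function $u$, which satisfies \eqref{B} and \eqref{C}.

Let $0<\delta<R$. By \eqref{est0}--\eqref{est2}, the sequence $(u_n)_{n\ge2R}$ is bounded in $W^{2,2}(\delta,R;H)$, so it converges weakly to $u$ in that space. Thus $Lu_n-f\to Lu-f$ weakly in $L^2(\delta,R;H)$, and the demiclosedness of $\bar A$ gives $Lu-f\in Au$ a.e.\ in $(\delta,R)$. As $\delta$ and $R$ are arbitrary, $u$ is a strong solution.

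\emph{Regularity.} By weak lower semicontinuity, the bounds \eqref{est1} and \eqref{est2} hold for $u$ with the integrals on the left taken over $(\delta,R)$. Letting $\delta\to0$ gives $t^{3/2}u''\in L^2(0,R;H)$. Letting also $R\to\infty$ in the first bound, and using $a_-\le a$, gives
\begin{equation}\label{energy}
\int_0^\infty ta_-\|u'\|^2dt\le(2+Qe^Q)K^2.
\end{equation}
Now suppose $x\in D(A)$. For almost every $T>0$ we have $u(T)\in D(A)$. For such $T$, Lemma \ref{twopoint} provides a solution in $W^{2,2}(0,T;H)$ with boundary values $x$ and $u(T)$. By Lemma \ref{comparison}, it equals $u$ on $[0,T]$.
\end{proof}

\begin{theorem}[Moro\c{s}anu \cite{M}]\label{weak}
Under $(H1)$ and $(H2)$, let $x\in\overline{D(A)}$ and $f\in Y$. Then \eqref{E}, \eqref{B}, \eqref{C} has exactly one weak solution $u$, and $\sqrt{ta_-}\,u'\in L^2(\Rp;H)$.
\end{theorem}

\begin{proof}
Let $f_n=f$ where $\|f\|\le n$, and $f_n=0$ elsewhere. Then $f_n\in Y_0$, $\|f_n\|_Y\le\|f\|_Y$, and $f_n\to f$ in $Y$. By \eqref{stab}, the strong solutions of Theorem \ref{strong} with data $(x,f_n)$ converge uniformly on compact intervals, and their limit $u$ is a weak solution with $u(0)=x$. They satisfy \eqref{est0} on $\Rp$ and \eqref{energy}, with the constant \eqref{K}. Hence so does $u$, by weak lower semicontinuity in the case of \eqref{energy}.

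For fixed $T$, inequality \eqref{comp} is preserved under uniform convergence of the solutions on $[0,T]$ and convergence of the forcing terms in $Y$. It therefore holds for any two weak solutions, whatever sequences define them. If both satisfy \eqref{C}, we obtain \eqref{stab} as before, and uniqueness follows.
\end{proof}

\begin{corollary}[Moro\c{s}anu \cite{M}]
If also $q\in L^1(\Rp)$, then Theorems \ref{strong} and \ref{weak} hold with $a_-$ replaced by $1$. In particular, for $x\in\overline{D(A)}$ and $tf\in L^1(\Rp;H)$, problem \eqref{E}, \eqref{B} has exactly one bounded weak solution.
\end{corollary}

\begin{proof}
In this case $a_-$ lies between two positive constants.
\end{proof}

\section{Comments}

a. {\bf Why the distance is not squared.} Applied to $\|w\|^2$, the chord argument of Lemma \ref{comparison} produces the boundary term $s(t)\|w(T)\|^2/s(T)$. Condition \eqref{C} bounds this by a multiple of $s(t)/(a_-(T)s(T))$, which need not become small. For example, $p\equiv1$ and $q\equiv-1$ give $a_-(T)s(T)=1-e^{-T}$. With $\|w\|$ one obtains $\varepsilon(T)$ instead, and \eqref{eps} applies.

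\medskip\noindent
b. {\bf The coefficients.} The proofs never use a global upper bound for $p$ or $|q|$. Both theorems therefore remain true if $(H2)$ is weakened to $p,q\in L^\infty_{loc}([0,\infty))$, $\operatorname{ess\,inf}p>0$ and $q^+/p\in L^1(\Rp)$.

\medskip\noindent
c. {\bf The uniqueness class.} By \eqref{comp} and \eqref{eps}, any weak solution $v$ of \eqref{E}, \eqref{B} with $\|v(t)\|=o(s(t))$ as $t\to\infty$ coincides with the solution of Theorem \ref{weak}. Here $o$ cannot be replaced by $O$: when $A=0$ and $f=0$, the function $x+s(t)z$ is a solution for every $z\in H$.

\end{document}
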